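\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Sharp Error Bounds for the Recursive Non-Additive Emulator with Any Number of Fidelity Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Recursive Non-Additive (RNA) emulator makes predictions from multi-fidelity computer experiments through a closed-form recursion for a mean and a variance. With two fidelity levels, the recursion returns the posterior moments. We show that this fails from the third level on, and we find the exact order of the error. Let $\rho$ be the largest standard deviation computed along the recursion, and let $\nu$ be the Mat\'ern smoothness, with $\nu=\infty$ for the squared exponential kernel. For any number of levels and any nested design with data of bounded native norm, the error is $O(\rho^{\min(\nu,3)})$ in the mean and $O(\rho^{\min(\nu+1,3)})$ in the variance. Both exponents are optimal. We then prove that the error is asymptotically negligible relative to the reported uncertainty itself. For Mat\'ern kernels and simulators in the native space, this holds uniformly over designs and inputs. For all of these kernels, it holds almost surely under the model, at each input and for any adaptive design. For the squared exponential kernel, the uniform statement is false. Finally, we give a closed-form variance decomposition for active learning with any number of levels, with the same accuracy as the variance.
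\end{abstract}

\section{Introduction}\label{sec:intro}

Many simulators can be run at several levels of accuracy and cost. \textit{Multi-fidelity emulation} uses the cheap runs to help predict the expensive code. The auto-regressive model of \cite{kennedy2000} links successive levels linearly, so its posterior is a Gaussian process (GP). When the link is nonlinear, one can instead feed the output of each level into the GP of the next \citep{perdikaris2017}. The posterior is then no longer Gaussian.

The \textit{Recursive Non-Additive (RNA) emulator} of \cite{heo2023} avoids sampling from this posterior. Its central result, Proposition 3.1 of that paper, is a closed-form recursion for the posterior mean and variance at every level. Each step of the derivation treats the output of the previous level as normal, in line with the \textit{moment matching} adopted there. This is correct at the first step. At later steps it replaces the posterior by a different distribution, and the effect of this replacement has not been quantified. It matters in practice, because both the prediction intervals and the active learning criteria are computed from the recursion.

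The recursion belongs to a line of work on GPs with uncertain inputs \citep{girard2002} and on linked GPs \citep{kyzyurova2018,ming2021}. The last two papers discuss how the normal approximation in a two-layer system improves as the first-layer variances vanish. \cite{heo2025} carry the recursion over to simulators with tunable precision and bound the prediction error in terms of the sample sizes. Their bound compares a predictor with the simulator, rather than with the posterior. Outside emulation, \cite{karvonen2025} give Wasserstein bounds for one step of a Gaussian filter. Closest to our first theorem, \cite{kuang2026} show that layerwise moment matching in a smooth deterministic network has an error quadratic in the input covariance. As in that work, we use the cancellation of the first two Taylor terms, an idea that goes back to \cite{lindeberg1922}. Our layers, however, are random functions of possibly limited smoothness, and their variances depend on their inputs. The orders turn out to be different.

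Our main contribution is a version of Proposition 3.1 of \cite{heo2023} that is valid at all levels, with error terms of optimal order. An absolute bound is not yet what a user needs, since the top-level standard deviation could be smaller still. The natural goal is \textit{relative} accuracy, in the spirit of asymptotically optimal kriging \citep{stein1999}: the mean should be off by a vanishing fraction of a standard deviation, and the ratio of the variances should tend to one. We prove this uniformly for Mat\'ern kernels, and almost surely under the model for both kernel families. We disprove the uniform version for the squared exponential kernel. We also give a closed-form variance decomposition for any number of levels. The case of four or more levels was left open by \cite{heo2023}.

Section \ref{sec:background} recalls the RNA emulator. Section \ref{sec:accuracy} states the error bounds, and Section \ref{sec:al} applies them to active learning. Section \ref{sec:worst} presents the lower bounds and the counterexample. Section \ref{sec:conclusion} concludes.

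\section{Background}\label{sec:background}

\subsection{Problem Setup}

Let $f_1,\ldots,f_L$ be deterministic simulators on a bounded set $\Omega\subset\R^d$, in increasing order of fidelity, with $L\ge2$. Level $l$ is run on a finite design $\cX_l$ and returns the vector $\y_l$. The designs are nested: $\emptyset\ne\cX_L\subseteq\cdots\subseteq\cX_1\subseteq\Omega$. The RNA model is
\[
f_1(\x)=W_1(\x),\qquad f_l(\x)=W_l(\x,f_{l-1}(\x)),\quad l=2,\ldots,L,
\]
where the $W_l$ are independent GPs with constant means $\alpha_l$ and covariances $\tau_l^2K_l$. The kernels are
\[
K_1(\x,\x')=\prod_{j=1}^d\psi(x_j-x_j';\theta_{1j}),\quad
K_l((\x,y),(\x',y'))=\psi(y-y';\theta_{ly})\prod_{j=1}^d\psi(x_j-x_j';\theta_{lj}).
\]
Here $\psi$ is either the Mat\'ern correlation of smoothness $\nu\in\{3/2,5/2,\ldots\}$, whose spectral density is proportional to $(2\nu/\theta^2+\xi^2)^{-\nu-1/2}$, or the squared exponential correlation $\exp(-u^2/\theta)$, for which we set $\nu=\infty$. The hyperparameters are fixed. The \textit{native space} $\cH_l$ is the reproducing kernel Hilbert space of $K_l$.

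By nestedness, $W_l$ is observed at known points, which we call its \textit{nodes}. They are the points of $\cX_1$ for $l=1$, and the points $(\x,f_{l-1}(\x))$ with $\x\in\cX_l$ for $l\ge2$. Given the data, the $W_l$ are therefore independent GPs with means and variances
\[
\mu_l(\z)=\alpha_l+\mathbf{k}_l(\z)^T\mathbf{r}_l,\qquad
\sigma_l^2(\z)=\tau_l^2\{1-\mathbf{k}_l(\z)^T\mathbf{K}_l^{-1}\mathbf{k}_l(\z)\}.
\]
The matrix $\mathbf{K}_l$ is the kernel matrix of the nodes, $\mathbf{k}_l(\z)$ is the vector of kernel values between $\z$ and the nodes, and $\mathbf{r}_l=\mathbf{K}_l^{-1}(\y_l-\alpha_l\mathbf{1})$.

The symbols $\E$, $\V$ and $\|\cdot\|_r$ denote the mean, variance and $L^r$ norm \textit{given the data}. When the input $\x$ is fixed, we drop it, writing $W_l(y)$, $\mu_l(y)$ and $\sigma_l(y)$, with primes for derivatives in $y$. The posterior of $f_l(\x)$ is the law of $F_l$, where $F_1=W_1(\x)$ and $F_l=W_l(F_{l-1})$. The exact posterior moments are
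\[
\mu_l^*=\E F_l,\qquad \sigma_l^{*2}=\V F_l .
\]

\subsection{Closed-form recursion}

Start from $m_1=\mu_1(\x)$ and $s_1^2=a_1=\sigma_1^2(\x)$. Let $G_l\sim\mathcal{N}(m_l,s_l^2)$ be independent of the GPs, and define, for $l\ge2$,
\begin{equation}\label{eq:rec}
m_l=\E W_l(G_{l-1}),\qquad s_l^2=\V W_l(G_{l-1})=a_l+b_l,
\end{equation}
where $a_l=\E\sigma_l^2(G_{l-1})$ and $b_l=\V\mu_l(G_{l-1})$. With $\mathbf{u}=\E\,\mathbf{k}_l(G_{l-1})$ and $\mathbf{J}=\E\,\mathbf{k}_l(G_{l-1})\mathbf{k}_l(G_{l-1})^T$, we have
\[
m_l=\alpha_l+\mathbf{u}^T\mathbf{r}_l,\qquad
a_l=\tau_l^2\{1-\operatorname{tr}(\mathbf{K}_l^{-1}\mathbf{J})\},\qquad
b_l=\mathbf{r}_l^T(\mathbf{J}-\mathbf{u}\mathbf{u}^T)\mathbf{r}_l .
\]
The entries of $\mathbf{u}$ and $\mathbf{J}$ have closed forms for all the kernels above \citep{ming2021}. The quantities $m_l$ and $s_l^2$ are the expressions in Proposition 3.1 of \cite{heo2023} and its Mat\'ern counterparts. Since $F_1$ is normal, $(m_l,s_l^2)=(\mu_l^*,\sigma_l^{*2})$ for $l\le2$. We write
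\[
\rho_l=\max(s_1,\ldots,s_l),\qquad\rho=\rho_L .
\]

\section{Accuracy of the RNA emulator}\label{sec:accuracy}

We measure smoothness by a weighted H\"older norm. For $1<p\le3$, let $\bar p=\lceil p\rceil-1$ and
\[
[g]_p=\sup_{y\in\R}\frac{1}{1+|y|}\Bigg\{\sum_{j=0}^{\bar p}|g^{(j)}(y)|+\sup_{0<|t|\le1}\frac{|g^{(\bar p)}(y+t)-g^{(\bar p)}(y)|}{|t|^{p-\bar p}}\Bigg\}.
\]
Throughout the paper, $q=\min(p+1,3)$, so that $2<q\le3$.

\begin{theorem}\label{thm:abs}
Let $1<p\le\min(\nu,3)$. Suppose that $|\mu_1(\x)|\le B$ and $[\mu_l(\x,\cdot)]_p\le B$ for $l=2,\ldots,L$. Then
\begin{equation}\label{eq:abs}
|\mu_L^*-m_L|\le C\rho^{p},\qquad|\sigma_L^{*2}-s_L^2|\le C\rho^{q},
\end{equation}
where $C$ depends only on $L,\nu,p,B$ and the $\tau_l,\theta_{ly}$. In particular, if
\begin{equation}\label{eq:native}
\|\mu_l-\alpha_l\|_{\cH_l}\le B\quad\text{for }l=1,\ldots,L,
\end{equation}
then \eqref{eq:abs} holds at every $\x$ with $p=\min(\nu,3)$, and with $C$ depending also on the $\alpha_l$.
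\end{theorem}

The proof is in Supplementary Materials \ref{s:abs}. The constant does not depend on the designs, the sample sizes or the input dimension. The squared norm in \eqref{eq:native} is the quadratic form $(\y_l-\alpha_l\mathbf{1})^T\mathbf{r}_l$ that appears in the likelihood. It is bounded over all designs whenever $f_1-\alpha_1\in\cH_1$ and $f_l(\x)=\alpha_l+g_l(\x,f_{l-1}(\x))$ with $g_l\in\cH_l$. Table \ref{tab} lists the resulting orders.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Kernel & Error in the mean & Error in the variance\\
\midrule
Mat\'ern, $\nu=3/2$ & $\rho^{3/2}$ & $\rho^{5/2}$\\
Mat\'ern, $\nu=5/2$ & $\rho^{5/2}$ & $\rho^{3}$\\
Mat\'ern, $\nu\ge7/2$, and squared exponential & $\rho^{3}$ & $\rho^{3}$\\
\bottomrule
\end{tabular}
\caption{Worst-case orders under \eqref{eq:native} for $L\ge3$. All are attained (Theorem \ref{thm:sharp}).}\label{tab}
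\end{table}

To obtain relative accuracy, we must replace $\rho$ by $s_L$. The obstacle is that a link may be locally flat, so that it transmits little uncertainty to the next level. For Mat\'ern kernels, no condition on the links or on the designs is needed. It is enough that each simulator lies in the tensor-product Sobolev space $\cH=H^{\nu+1/2}(\R)^{\otimes d}$. This is the native space $\cH_1$ with an equivalent norm, so the assumption is the usual one for single-fidelity kriging.

\begin{theorem}\label{thm:matern}
Let $\nu<\infty$ and $p=\min(\nu,3)$. Suppose that each $f_l$ is the restriction to $\Omega$ of a function of norm at most $B$ in $\cH$. Then there is a constant $C$, depending only on $L,\nu,B,\Omega$ and the hyperparameters, such that for every nested design and every $\x\in\Omega$ we have $\rho\le Cs_L$ and
\begin{equation}\label{eq:rel}
|\mu_L^*-m_L|\le Cs_L^{p},\qquad|\sigma_L^{*2}-s_L^2|\le Cs_L^{q}.
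\end{equation}
Moreover,
\begin{equation}\label{eq:freq}
|f_L(\x)-m_L|\le Cs_L,\qquad s_L\le C\dist(\x,\cX_L).
\end{equation}
\end{theorem}

The proof is in Supplementary Materials \ref{s:matern}. If $h=\sup_{\x\in\Omega}\dist(\x,\cX_L)$, then uniformly over the inputs with $s_L>0$,
\[
\frac{|\mu_L^*-m_L|}{s_L}\le Ch^{p-1},\qquad\Big|\frac{\sigma_L^{*2}}{s_L^2}-1\Big|\le Ch^{q-2}.
\]
The first inequality in \eqref{eq:freq} says that the closed-form standard deviation also bounds the actual prediction error. It extends the power function bound of kernel interpolation \citep{wendland2005} to the RNA emulator, and it strengthens the interpolation property in Proposition 3.2 of \cite{heo2023}.

Sample paths of a GP do not lie in its native space, so Theorem \ref{thm:matern} does not cover simulators drawn from the model. The next theorem does, and it includes the squared exponential kernel. By an \textit{adaptive design} we mean an increasing sequence of nested designs in which the level and location of each new run may depend measurably on all earlier observations.

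\begin{theorem}\label{thm:as}
Let the $W_l$ be drawn from their priors, and take any adaptive design. Fix $\x\in\Omega$ and $p\in(1,3]$ with $p<\nu$. Almost surely, there is a finite random constant $C$ such that $\rho\le Cs_L$ and \eqref{eq:rel} hold at every stage. Furthermore, $s_L\to0$ almost surely on the event that $\x$ lies in the closure of the union of the top-level designs.
\end{theorem}

The proof is in Supplementary Materials \ref{s:as}. For the squared exponential kernel, one can take $p=q=3$.

\subsection{Insights into the error bounds}

The source of the error is visible near a design point $\x^\circ\in\cX_L$. Let $X$ and $Y$ be the derivatives of $W_1$ and $W_2$ in a direction $\mathbf{e}$ at the corresponding nodes, and let $Z$ be the derivative of $W_2$ in $y$. At $\x=\x^\circ+t\mathbf{e}$, the chain rule gives
\[
F_2=f_2(\x^\circ)+t(Y+ZX)+O(t^{3/2}).
\]
Both $X$ and $Z$ are uncertain, so the leading term contains a product of normal variables. The standardized posterior therefore need not become normal as its variance shrinks, and it can remain skewed. The next level converts this skewness into an error of order $t^3$. With smooth deterministic layers, $Z$ would be a constant and this term would vanish, which is consistent with the fourth order found by \cite{kuang2026}.

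The same uncertainty in $Z$ explains Theorem \ref{thm:matern}. All nodes of $W_l$ lie on the graph of $f_{l-1}$. Under a Mat\'ern prior, values on this graph cannot determine the slope of $W_l$ across it. Hence the posterior is never confident that a link is flat, and a fixed fraction of the variance always passes to the next level.

\section{Active learning with any number of fidelity levels}\label{sec:al}

Let $M_l=\E[F_L\mid F_1,\ldots,F_l]$, $M_0=\mu_L^*$, and $V_l=\E(M_l-M_{l-1})^2$. Then $\sigma_L^{*2}=\sum_lV_l$, and $V_l$ is the contribution of level $l$. If a run at level $j$ costs $C_j>0$, the Active Learning Decomposition (ALD) rule of \cite{heo2023}, which builds on \cite{ming2021}, maximizes $V_l(\x)/(C_1+\cdots+C_l)$ over $l$ and $\x$. In that paper, $V_l$ is obtained in closed form for $L=2$ and by Monte Carlo for $L=3$.

We propose instead
\begin{equation}\label{eq:Vtilde}
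\widetilde V_l=a_l\prod_{j=l+1}^L\lambda_j,\qquad\lambda_j=\frac{b_j}{s_{j-1}^2},
\end{equation}
with $\lambda_j=\mu_j'(m_{j-1})^2$ when $s_{j-1}=0$. These quantities are by-products of the recursion. They are nonnegative, they sum to $s_L^2$ because $s_j^2=a_j+\lambda_js_{j-1}^2$, and they equal the $V_l$ when $L=2$.

\begin{theorem}\label{thm:ald}
Under the assumptions of Theorem \ref{thm:abs}, $|V_l-\widetilde V_l|\le C\rho^q$ for all $l$. In the settings of Theorems \ref{thm:matern} and \ref{thm:as}, $\rho$ can be replaced by $s_L$. In the setting of Theorem \ref{thm:matern}, any maximizer of the ALD criterion computed from $\widetilde V_l$ attains at least the fraction $1-C\bar s^{\,q-2}$ of the supremum of the exact criterion. Here $\bar s=\sup_{\x\in\Omega}s_L(\x)$, and $C$ depends also on the costs.
\end{theorem}

The proof is in Supplementary Materials \ref{s:ald}.

\section{Worst-Case Studies}\label{sec:worst}

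We first show that the exponents are optimal. In particular, the identities in Proposition 3.1 of \cite{heo2023} do not hold exactly at any level $l\ge3$.

\begin{theorem}\label{thm:sharp}
Let $L\ge3$, $d\ge1$ and $p=\min(\nu,3)$. There are fixed hyperparameters, constants $B,c>0$, and a sequence of nested data sets and inputs satisfying \eqref{eq:native}, along which $0<\rho\to0$ and
\[
|\mu_L^*-m_L|\ge c\rho^p .
\]
There is also such a sequence with $|\sigma_L^{*2}-s_L^2|\ge c\rho^q$. For $\nu<\infty$, the data can be chosen to satisfy the assumption of Theorem \ref{thm:matern} as well.
\end{theorem}

Next we show that Theorem \ref{thm:matern} does not extend to the squared exponential kernel, even if \eqref{eq:native} is assumed.

\begin{theorem}\label{thm:se}
Let $\nu=\infty$, $L=d=3$, $\Omega=[-2,2]^3$, $\alpha_l=0$ and $\tau_l=1$. Let all lengthscale parameters equal $1$ at levels $1$ and $2$, and $4$ at level $3$. For every $A>0$, there are real-analytic simulators and a sequence of nested designs and inputs, satisfying \eqref{eq:native} with $B=1$, along which $\rho\to0$, $s_3>0$, and
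\[
|\mu_3^*-m_3|\ge As_3,\qquad\sigma_3^*\ge As_3 .
\]
\end{theorem}

The proofs are in Supplementary Materials \ref{s:sharp} and \ref{s:se}. The simulators in Theorem \ref{thm:se} are smooth, so Theorem \ref{thm:matern} applies to the very same data if a Mat\'ern kernel is used. The difference is that a squared exponential GP can be determined everywhere by its values on a surface, and so it can learn that a link is flat.

Finally, the exponential kernel $\psi(u)=e^{-|u|}$, which has $\nu=1/2$, must be excluded. Take $d=1$, $\alpha_l=0$, $\tau_l=1$, and a single design point $0$ with zero outputs. At $x=t\downarrow0$, we have $\sigma_l^2(y)=1-e^{-2t-2|y|}$ for $l\ge2$. Hence $\sigma_3^{*2}\sim2\E|F_2|$ and $s_3^2\sim2\E|G_2|$, and
\[
\sigma_3^{*2}/s_3^2\to\E|\varepsilon|^{1/2}/(\E|\varepsilon|)^{1/2}<1,\qquad\varepsilon\sim\mathcal{N}(0,1).
\]

\section{Conclusion}\label{sec:conclusion}

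Beyond two fidelity levels, the closed-form RNA recursion is an approximation, and Table \ref{tab} gives the exact order of its worst-case error. The error is small relative to the reported uncertainty for Mat\'ern kernels with simulators in the native space, and almost surely under the model. The squared exponential kernel has no such worst-case guarantee, which is a reason to prefer Mat\'ern kernels when $L\ge3$.

The results have limits. They concern the first two moments and do not justify normal quantiles. The constants are not tracked as functions of $L$. Those in Theorems \ref{thm:abs} and \ref{thm:matern} are uniform over compact sets of hyperparameters, so plug-in estimates are covered if they are confined to such a set, but we do not treat unrestricted estimates. Theorem \ref{thm:as} is pointwise in $\x$, and for $\nu<3$ it does not reach the endpoint $p=\nu$. Noisy outputs and non-nested designs require different arguments.

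\medskip
\noindent\textbf{Supplemental Materials.} The proofs of all theorems follow the references.

\newpage
\begin{center}
{\Large\bf Supplementary Materials}
\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Kernel estimates}\label{s:kernel}

The positive constants $c$ and $C$ may change from line to line, and may depend on the exponent $r$ of an $L^r$ norm.

We use two standard facts about kernel interpolation \citep{wendland2005}. First, if $g\in\cH_l$ takes the values $\y_l-\alpha_l\mathbf{1}$ at the nodes, then $\mu_l-\alpha_l$ is the orthogonal projection of $g$ onto the span of the kernel sections at the nodes. Second, for a continuous linear functional $\Lambda$ on $\cH_l$, the variable $\Lambda(W_l-\mu_l)$ is centered normal with standard deviation
\begin{equation}\label{eq:power}
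\tau_l\sup\{\Lambda w:\ \|w\|_{\cH_l}\le1,\ w=0\text{ at the nodes}\}\le\tau_l\|\Lambda\| .
\end{equation}
Together they give
\begin{equation}\label{eq:interp}
\|\mu_l-\alpha_l\|_{\cH_l}\le\|g\|_{\cH_l},\qquad
|\alpha_l+g(\z)-\mu_l(\z)|\le\|g\|_{\cH_l}\,\sigma_l(\z)/\tau_l .
\end{equation}

Let $\hat\psi$ be the spectral density in the variable $y$, and let $j\le2$ be an integer with $j<\nu$. The functional $w\mapsto\partial_y^jw(\x,y)$ has squared norm $\int\xi^{2j}\hat\psi(\xi)\,d\xi<\infty$. For $|t|\le1$, its increment from $y$ to $y+t$ has squared norm
\begin{equation}\label{eq:spectral}
\int\xi^{2j}|e^{it\xi}-1|^2\hat\psi(\xi)\,d\xi\le C|t|^{2\min(\nu-j,1)},
\end{equation}
as is seen by splitting the integral at $|\xi|=1/|t|$. Hence \eqref{eq:native} implies $|\mu_1|\le C$ and $[\mu_l(\x,\cdot)]_p\le C$ with $p=\min(\nu,3)$. This proves that the second assertion of Theorem \ref{thm:abs} follows from the first.

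The same computation applies to each first-order partial derivative, one coordinate at a time. By \eqref{eq:power}, it shows that under \eqref{eq:native},
\begin{equation}\label{eq:joint}
\|\nabla W_l(\z)\|_r\le C,\qquad\|\nabla W_l(\z)-\nabla W_l(\z')\|_r\le C|\z-\z'|^{1/2}.
\end{equation}
Let $\x^\circ\in\cX_L$. The variables $G_l$ and $W_l(\x,G_{l-1})$ have the same first two moments, and $W_l$ is known at its nodes. Therefore
\[
\|G_l-f_l(\x^\circ)\|_2\le C|\x-\x^\circ|+C\|G_{l-1}-f_{l-1}(\x^\circ)\|_2,
\]
where the last term is absent for $l=1$. By induction, \eqref{eq:native} implies
\begin{equation}\label{eq:dist}
\rho\le C\dist(\x,\cX_L).
\end{equation}

\begin{lemma}\label{lem:taylor}
Under the assumptions of Theorem \ref{thm:abs}, let $l\ge2$, let $y$ lie in a fixed bounded set, and let $U$ be any of $W_l$, $\mu_l$ and $W_l-\mu_l$. Then $\|U'(y)\|_r\le C$, and for all $t\in\R$,
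\begin{align}
\|U(y+t)-U(y)\|_r&\le C|t|,\label{eq:T1}\\
\|U(y+t)-U(y)-U'(y)t\|_r&\le C|t|^{q-1},\label{eq:T2}\\
\|U'(y+t)-U'(y)\|_r&\le C(|t|^{q-2}+|t|),\label{eq:T3}\\
\Big|\mu_l(y+t)-\sum_{j=0}^{\bar p}\mu_l^{(j)}(y)\frac{t^j}{j!}\Big|&\le C|t|^p.\label{eq:T4}
\end{align}
\end{lemma}

\begin{proof}
Note that $q-2=\min(p-1,1)$. For $|t|\le1$, use Taylor's theorem, with the bound on $[\mu_l]_p$ for $\mu_l$, and with \eqref{eq:power} and \eqref{eq:spectral} for $W_l-\mu_l$. For $|t|>1$, every term on the left is at most $C|t|$. The only exception is the quadratic term in \eqref{eq:T4}, which is present only when $p>2$.
\end{proof}

We shall apply the lemma with $t$ replaced by a random variable independent of $W_l$, by conditioning on that variable.

\section{Proof of Theorem \ref{thm:abs}}\label{s:abs}

Since $|\mu_l(y)|\le B(1+|y|)$ and $\sigma_l\le\tau_l$, induction on $l$ gives $\E G_l^2\le C$ and $\E F_l^2\le C$. Thus $m_l$, $\mu_l^*$ and $\rho$ are bounded. Put $\Delta_l=F_l-m_l$ and $\Gamma_l=G_l-m_l$.

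\medskip\noindent\textit{Step 1: moments of all orders.} By \eqref{eq:T1},
\begin{equation}\label{eq:center}
\|W_l(m_{l-1})-m_l\|_2\le\|W_l(G_{l-1})-m_l\|_2+C\|\Gamma_{l-1}\|_2=s_l+Cs_{l-1}.
\end{equation}
The variable on the left is normal, so its $L^r$ norm is at most $C\rho_l$ for every $r$. Applying \eqref{eq:T1} again gives $\|\Delta_l\|_r\le C\rho_l+C\|\Delta_{l-1}\|_r$. Since $\Delta_1$ and all the $\Gamma_l$ are centered normal,
\begin{equation}\label{eq:moments}
\|\Delta_l\|_r+\|\Gamma_l\|_r\le C\rho_l .
\end{equation}

\medskip\noindent\textit{Step 2: the first two moments.} Let
\[
e_l=\E\Delta_l-\E\Gamma_l=\mu_l^*-m_l,\qquad v_l=\E\Delta_l^2-\E\Gamma_l^2,
\]
so that $e_1=v_1=0$. Fix $l\ge2$ and write $m=m_{l-1}$. We have $e_l=\E\mu_l(m+\Delta_{l-1})-\E\mu_l(m+\Gamma_{l-1})$. By \eqref{eq:T4} and \eqref{eq:moments},
\begin{equation}\label{eq:erec}
|e_l|\le C(|e_{l-1}|+|v_{l-1}|+\rho^p).
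\end{equation}

Now let $U$ be $W_l-m_l$ or $W_l-\mu_l$, and put $u(t)=\|U(m+t)\|_2^2$. In both cases, $\|U(m)\|_2\le C\rho$ by \eqref{eq:center}. Hence $U(m+t)$ and $U(m)+U'(m)t$ both have $L^2$ norm at most $C(\rho+|t|)$. By \eqref{eq:T2},
\[
\big|u(t)-\|U(m)+U'(m)t\|_2^2\big|\le C|t|^{q-1}(\rho+|t|).
\]
The subtracted term is a quadratic polynomial in $t$. Its linear coefficient is $O(\rho)$ and its quadratic coefficient is $O(1)$. Therefore
\begin{equation}\label{eq:vrec}
|\E u(\Delta_{l-1})-\E u(\Gamma_{l-1})|\le C(\rho|e_{l-1}|+|v_{l-1}|+\rho^q).
\end{equation}
For $U=W_l-m_l$, the left side is $|v_l|$. Since $p\le q\le p+1$ and $\rho\le C$, induction with \eqref{eq:erec} and \eqref{eq:vrec} gives $|e_l|\le C\rho^p$ and $|v_l|\le C\rho^q$. Finally, $\sigma_L^{*2}-s_L^2=v_L-e_L^2$ and $2p>q$. This proves \eqref{eq:abs}.

For later use, the choice $U=W_l-\mu_l$ in \eqref{eq:vrec} gives
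\begin{equation}\label{eq:al}
|\E\sigma_l^2(F_{l-1})-a_l|\le C\rho^q .
\end{equation}

\section{Proof of Theorem \ref{thm:matern}}\label{s:matern}

Up to equivalence of norms, $\cH_1=\cH$ and $\cH_l=\cH\otimes H^{\nu+1/2}(\R)$ for $l\ge2$. We identify each $f_l$ with its extension in $\cH$. Then $|f_l|\le B'$ for a constant $B'$. Choose smooth compactly supported functions $\chi_0$ on $\R^d$ and $\chi$ on $\R$, with $\chi_0=1$ on $\Omega$ and $\chi=1$ on $[-B',B']$. The functions
\[
g_1=f_1-\alpha_1\chi_0,\qquad g_l(\x,y)=\{f_l(\x)-\alpha_l\chi_0(\x)\}\chi(y)
\]
have bounded native norms and take the values $\y_l-\alpha_l\mathbf{1}$ at the nodes. By \eqref{eq:interp}, condition \eqref{eq:native} holds with a constant in place of $B$. So Theorem \ref{thm:abs} and \eqref{eq:dist} apply.

For $l\ge2$, consider
\[
w_l(\x,y)=\{y\chi_0(\x)-f_{l-1}(\x)\}e^{-y^2}.
\]
This function has bounded norm in $\cH_l$, and it vanishes at the nodes of every nested design. By \eqref{eq:power}, for $\x\in\Omega$,
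\[
\sigma_l(\x,y)\ge c\,|y-f_{l-1}(\x)|\,e^{-y^2}.
\]
Write $G_{l-1}=m_{l-1}+s_{l-1}\varepsilon$ with $\varepsilon$ standard normal. On the event $|\varepsilon|\le1$, the variable $G_{l-1}$ is bounded by a constant. Since this event is symmetric in $\varepsilon$,
\begin{equation}\label{eq:transfer}
\begin{split}
s_l^2\ge\E\sigma_l^2(G_{l-1})&\ge c\,\E\big[(m_{l-1}-f_{l-1}(\x)+s_{l-1}\varepsilon)^2\,\mathbf{1}\{|\varepsilon|\le1\}\big]\\
&\ge c\,\|G_{l-1}-f_{l-1}(\x)\|_2^2 .
\end{split}
\end{equation}
In particular $s_{l-1}\le Cs_l$. Hence $\rho\le Cs_L$, and \eqref{eq:rel} follows from \eqref{eq:abs}.

Finally, $f_L(\x)=\alpha_L+g_L(\x,f_{L-1}(\x))$, and $g_L$ is Lipschitz in $y$. By \eqref{eq:interp} and \eqref{eq:transfer},
\begin{align*}
|f_L(\x)-m_L|&\le\E|g_L(\x,f_{L-1}(\x))-g_L(\x,G_{L-1})|+\E|\alpha_L+g_L(\x,G_{L-1})-\mu_L(G_{L-1})|\\
&\le C\,\E|G_{L-1}-f_{L-1}(\x)|+C\,\E\sigma_L(G_{L-1})\le Cs_L .
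\end{align*}

\section{Proof of Theorem \ref{thm:as}}\label{s:as}

Let $\cF_n$ be generated by the data at stage $n$, and write $\mathrm{E}$ for expectation under the prior. Each run reveals one value of one $W_l$, at a point determined by earlier observations. The posterior formulas of Section \ref{sec:background} therefore hold at every stage, with $\E=\mathrm{E}[\,\cdot\mid\cF_n]$. Below, constants may be random but do not depend on $n$.

\medskip\noindent\textit{Step 1: smoothness.} For $l\ge2$ and $j\in\mathbb{Z}$, let $H_j$ be the H\"older norm of order $p$ of $W_l(\x,\cdot)$ on $[j-1,j+2]$. The $H_j$ are identically distributed. Since $p<\nu$, Kolmogorov's continuity criterion gives $\mathrm{E}H_0^2<\infty$. Hence
\[
\mathrm{E}[W_l]_p^2\le C\sum_{j}\frac{\mathrm{E}H_j^2}{(1+|j|)^2}<\infty .
\]
By Jensen's inequality, $[\mu_l]_p\le\mathrm{E}([W_l]_p\mid\cF_n)$. The right side is a convergent martingale, and so is $\mu_1(\x)$. Thus, almost surely, the assumptions of Theorem \ref{thm:abs} hold at all stages with a single finite $B$.

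\medskip\noindent\textit{Step 2: $\rho_l\le Cs_l$.} This is trivial for $l=1$. Assume it for $l-1$, and define
\[
R_1=W_l'(F_{l-1})^2,\qquad R_2=\min_{a\in\R}\int_0^1(W_l(y)-a)^2\,dy .
\]
Under the prior, $W_l$ is independent of $F_{l-1}$, the derivative $W_l'(y)$ is nondegenerate normal, and $W_l(0)\ne W_l(1)$ almost surely. So $R_1$ and $R_2$ are integrable and almost surely positive. The martingales $\mathrm{E}[R_i\mid\cF_n]$ then have positive terms and positive limits. Consequently, almost surely, $\E R_1\ge c$ and $\E R_2\ge c$ at all stages.

Write $m=m_{l-1}$ and $s=s_{l-1}$. By \eqref{eq:T3}, \eqref{eq:moments} and the induction hypothesis,
\[
\|W_l'(m)\|_2\ge\|W_l'(F_{l-1})\|_2-Cs^{q-2}\ge c-Cs^{q-2}.
\]
The variance of $W_l(m)+W_l'(m)\Gamma_{l-1}$ is $\sigma_l^2(m)+\|W_l'(m)\|_2^2s^2$. By \eqref{eq:T2},
\[
s_l\ge\|W_l'(m)\|_2\,s-Cs^{q-1}\ge cs-Cs^{q-1}.
\]
Since $q>2$, there is $\delta>0$ such that $s_l\ge cs/2$ whenever $s\le\delta$. If $s>\delta$, the density of $G_{l-1}$ is bounded below on $[0,1]$, because $m$ and $s$ are bounded. In that case $s_l^2\ge c\,\E R_2\ge c'$. In both cases $s_{l-1}\le Cs_l$, which completes the induction. Now \eqref{eq:rel} follows from \eqref{eq:abs}.

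\medskip\noindent\textit{Step 3: convergence.} Let $\cF_\infty$ be generated by all the data. On the event in the theorem, which belongs to $\cF_\infty$, each $F_l$ is a limit of observed values by continuity. Martingale convergence gives $\sigma_l^*\to0$ almost surely on this event. Applying \eqref{eq:T1} twice at $y=\mu_{l-1}^*$, we get
\[
\|G_l-\mu_l^*\|_2=\|W_l(G_{l-1})-\mu_l^*\|_2\le\sigma_l^*+C\sigma_{l-1}^*+C\|G_{l-1}-\mu_{l-1}^*\|_2 .
\]
Hence $s_L\le\|G_L-\mu_L^*\|_2\le C\max_l\sigma_l^*\to0$.

\section{Proof of Theorem \ref{thm:ald}}\label{s:ald}

Write $O_2(\delta)$ for a variable of $L^2$ norm at most $C\delta$, and let $\beta_l=\prod_{j>l}\mu_j'(m_{j-1})$. By \eqref{eq:T2}, $m_j=\mu_j(m_{j-1})+O(\rho^{q-1})$. Using \eqref{eq:T2} again, together with \eqref{eq:moments},
\[
\E[\Delta_j\mid F_1,\ldots,F_{j-1}]=\mu_j(F_{j-1})-m_j=\mu_j'(m_{j-1})\Delta_{j-1}+O_2(\rho^{q-1}).
\]
Conditional expectation is a contraction in $L^2$. Downward induction from $M_L-m_L=\Delta_L$ therefore gives $M_l-m_L=\beta_l\Delta_l+O_2(\rho^{q-1})$ for $l\ge1$. Subtracting the conditional expectation given $F_1,\ldots,F_{l-1}$, we obtain
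\[
M_l-M_{l-1}=\beta_l\{F_l-\mu_l(F_{l-1})\}+O_2(\rho^{q-1}),
\]
where $\mu_1(F_0)$ stands for $m_1$. The term in braces is $O_2(\rho)$. Its second moment is $a_1$ for $l=1$, and $a_l+O(\rho^q)$ for $l\ge2$ by \eqref{eq:al}. Thus $V_l=\beta_l^2a_l+O(\rho^q)$.

Next, \eqref{eq:T2} gives $\big|\lambda_j^{1/2}-|\mu_j'(m_{j-1})|\big|\le Cs_{j-1}^{q-2}$. Hence $\prod_{j>l}\lambda_j=\beta_l^2+O(\rho^{q-2})$. Since $a_l\le\rho^2$, we conclude that $|V_l-\widetilde V_l|\le C\rho^q$. The second assertion follows from $\rho\le Cs_L$.

In the setting of Theorem \ref{thm:matern}, the two criteria differ by at most $\delta=C\bar s^{\,q}$ everywhere. The maximum $T$ of the closed-form criterion is at least $c\bar s^2$, because $\sum_l\widetilde V_l=s_L^2$. The exact criterion is at least $T-\delta$ at the chosen pair, and at most $T+\delta$ everywhere. The ratio is at least $1-2\delta/T$, which proves the last assertion.

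\section{Posterior near a design point}\label{s:local}

Assume \eqref{eq:native} at levels $1$ and $2$. Let $\x^\circ\in\cX_2$ have outputs $y_1^\circ$ and $y_2^\circ$, and let $\x=\x^\circ+t\mathbf{e}$ for a unit vector $\mathbf{e}$. Put
\[
X=\partial_{\mathbf{e}}W_1(\x^\circ),\quad Y=\partial_{\mathbf{e}}W_2(\x^\circ,y_1^\circ),\quad Z=\partial_yW_2(\x^\circ,y_1^\circ),\quad D=Y+ZX .
\]
These three derivatives are jointly normal with bounded means and covariances, and $X$ is independent of $(Y,Z)$. By \eqref{eq:joint},
\[
\|F_1-y_1^\circ-tX\|_r\le Ct^{3/2},\qquad\|W_2(\x,y_1^\circ+u)-y_2^\circ-tY-uZ\|_r\le C(t+|u|)^{3/2}.
\]
Substituting $u=F_1-y_1^\circ$ gives $\|F_2-y_2^\circ-tD\|_r\le Ct^{3/2}$ for $0<t\le1$. Recall that $G_2$ has the same mean and variance as $F_2$. Consider any sequence of data sets along which $t\to0$ and the law of $(X,Y,Z)$ converges. Using the same letters for the limits, we have
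\begin{equation}\label{eq:limit}
\frac{F_2-y_2^\circ}{t}\to D,\qquad\frac{G_2-y_2^\circ}{t}\to G\sim\mathcal{N}(\E D,\V D),
\end{equation}
in distribution and with all moments.

We call such a sequence \textit{flat} if $\alpha_1=0$, $\y_1=\mathbf{0}$, and some fixed $w\in\cH_1$ with $\partial_{\mathbf{e}}w(\x^\circ)\ne0$ vanishes on all the designs. In the flat case $X$ is centered, and $\V X\ge c$ by \eqref{eq:power}. All nodes of $W_2$ have $y=0$. Since $\psi'(0)=0$, the derivative $Z$ is independent of $W_2(\cdot,0)$ under the prior. It therefore keeps its centered nondegenerate prior law, and it is independent of $Y$. It follows that
\begin{equation}\label{eq:tails}
\E e^{\lambda D}=\infty\ \text{ for large }\lambda>0,\qquad\E D^k\ge\E Z^k\,\E X^k\ge(ck)^k\ \text{ for even }k.
\end{equation}
The first claim uses $\E e^{\lambda ZX}=\E\exp(\lambda^2Z^2\V X/2)$. The second uses the binomial expansion, the symmetry of $ZX$, and $((k-1)!!)^2\ge(k-1)!$.

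\section{Proof of Theorem \ref{thm:sharp}}\label{s:sharp}

Set all $\alpha_l=0$, and all $\tau_l$ and lengthscale parameters equal to $1$. It suffices to treat $d=1$ and $L=3$. For larger $d$, place all points on the first coordinate axis. For larger $L$, prepend $L-3$ levels with zero outputs, whose designs also contain the input $\x$. Then $F_{L-3}=G_{L-3}=0$, and the next level acts as a first level.

In both constructions below, $\Omega=[0,3]$, the three levels share one design containing $x^\circ=0$, we have $y_1^\circ=y_2^\circ=0$, and the input is $x=t\downarrow0$. By \eqref{eq:dist}, $\rho\le Ct$. It is therefore enough to find errors of size at least $ct^p$ and $ct^q$; Theorem \ref{thm:abs} then forces $\rho>0$. We shall use the identity
\begin{equation}\label{eq:varerr}
\sigma_3^{*2}-s_3^2=\{\E\sigma_3^2(F_2)-\E\sigma_3^2(G_2)\}+\{\V\mu_3(F_2)-\V\mu_3(G_2)\},
\end{equation}
in which the first term does not depend on $\y_3$.

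\subsection{Errors of order three}

On $(0,\infty)$, the function $\psi$ is smooth, $\psi'<0$, and $\psi''\psi'''$ has finitely many zeros. Fix $\gamma>0$ with $\psi''(\gamma)\psi'''(\gamma)\ne0$. Take the design $\{0,1\}$ with $\y_1=(0,\eta)^T$ and $\y_2=(0,\gamma)^T$, where $\eta>0$. Direct conditioning gives $\V X>0$ and
\[
\E X=\frac{\eta\,\psi'(-1)}{1-\psi(1)^2},\qquad\E Z=\frac{\gamma\,\psi(1)\psi'(-\eta)}{1-\psi(1)^2\psi(\eta)^2}>0 .
\]
As $\eta\to\infty$, we have $\E X\to\infty$, $\V Z\to-\psi''(0)>0$ and $\Cov(Y,Z)\to0$. Write $D-\E D=Y_0+Z(X-\E X)$, where $Y_0=Y+Z\,\E X-\E D$ is centered normal. Then
\[
\kappa:=\E(D-\E D)^3=3\,\V X\,\E[Y_0Z^2]=6\,\V X\,\E Z\,\{\Cov(Y,Z)+\E X\,\V Z\}.
\]
Fix $\eta$ so large that $\kappa>0$. By \eqref{eq:limit}, $\E(F_2-m_2)^3=\kappa t^3+o(t^3)$, and the fourth central moments of $F_2$ and $G_2$ are $O(t^4)$.

Let $\y_3$ consist of the values of $\lambda\psi(x-1)\psi(y-\gamma)$ at the nodes, with $\lambda\in\{0,1\}$. This function is a multiple of a kernel section at a node, so it equals $\mu_3$. Put $h(y)=\psi(t-1)\psi(y-\gamma)$, which is bounded and smooth near $0$. Expand $h$ and $(h-h(m_2))^2$ to third order about $m_2\to0$. The terms of order at most two cancel between $F_2$ and $G_2$, and so
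\begin{align*}
\E h(F_2)-\E h(G_2)&=\tfrac16\psi(1)\psi'''(-\gamma)\,\kappa t^3+o(t^3),\\
\V h(F_2)-\V h(G_2)&=\psi(1)^2\psi'(-\gamma)\psi''(-\gamma)\,\kappa t^3+o(t^3).
\end{align*}
With $\lambda=1$, the error in the mean has exact order $t^3$. By \eqref{eq:varerr}, for each small $t$ the error in the variance is at least $ct^3$ in absolute value for one of the two values of $\lambda$. These two fixed data sets satisfy \eqref{eq:native}, and the assumption of Theorem \ref{thm:matern}, for some $B$. This settles the mean for $\nu\ge7/2$ and the variance for $\nu\ge5/2$.

\subsection{Errors of fractional order}

Let $\nu\in\{3/2,5/2\}$, $k=2\nu+1$ and $t=1/n$. Take the design $\{0\}\cup\{2+jt:|j|\le n\}$. Let $f_1=0$, and let $f_2$ be a fixed smooth compactly supported function with $f_2(0)=0$ and $f_2(2+u)=u$ for $|u|\le1$. The function $f_2(x)\psi(y)$ shows that \eqref{eq:native} holds at level $2$. The sequence is flat, as shown by any smooth $w$ supported in $(-1,1)$ with $w(0)=0$ and $w'(0)=1$. Pass to a subsequence along which \eqref{eq:limit} holds.

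Let
\[
N_k(u)=\frac1{(k-1)!}\sum_{j=0}^k(-1)^j\binom kj(u-j)_+^{k-1}
\]
be the cardinal B-spline. It is continuous, nonnegative and supported on $[0,k]$, and its integer translates sum to one. There are arbitrarily large integers $J$ with
\begin{equation}\label{eq:J}
\E N_k(D-J)>2\,\E N_k(G-J).
\end{equation}
Otherwise, summing over translates would give $\mathbb{P}(D\ge J+k)\le2\mathbb{P}(G\ge J)$ for all large $J$, contrary to \eqref{eq:tails}. Fix such a $J>\max(0,\E D+k)$. On the support of $N_k(\cdot-J)$, the factor $u-\E D$ lies between $J-\E D$ and $2(J-\E D)$. Therefore
\begin{equation}\label{eq:J2}
\E[(D-\E D)N_k(D-J)]>\E[(G-\E D)N_k(G-J)].
\end{equation}

The level-$3$ nodes include $\z_j=(2+jt,jt)$ for $|j|\le n$. For large $n$, define $\omega(u)=1/\psi(t-2-Jt-u)$ and
\[
h=t^{-\nu}\sum_{j=0}^k(-1)^j\binom kj\omega(jt)\,K_3(\cdot,\z_{J+j}),\qquad g=K_3(\cdot,\z_n).
\]
We take $\y_3$ to consist of the values of $h$, $g+h$ or $g-h$ at the nodes. In each case, $\mu_3$ is that function.

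\medskip\noindent\textit{The norms are bounded.} Let $P(\xi)=\sum_j(-1)^j\binom kj\omega(jt)e^{ijt\xi}$. This is a $k$-th difference of $\omega(u)e^{iu\xi}$, and $\omega$ has bounded derivatives on $[0,kt]$. Hence $|P(\xi)|\le C\min\{1,t(1+|\xi|)\}^k$. We have $K_3(\z_i,\z_j)=\psi((i-j)t)^2$, and the spectral density of $\psi^2$ satisfies $\hat\psi*\hat\psi(\xi)\le C(1+|\xi|)^{-k}$. Consequently,
\[
\|h\|_{\cH_3}^2\le Ct^{1-k}\int|P(\xi)|^2(1+|\xi|)^{-k}\,d\xi\le C,
\]
by splitting the integral at $|\xi|=1/t$. So \eqref{eq:native} holds. The same integral bounds the squared $H^{k/2}$ norm of $u\mapsto h(2+u,u)$, whose Fourier transform has modulus $Ct^{-\nu}|P|\,(\hat\psi*\hat\psi)$. Also, $g(2+u,u)=\psi(u-1)^2$ lies in $H^{k/2}$, and the output at $x=0$ is bounded. After a smooth cutoff and the addition of a bump at $0$, the level-$3$ data are values of a function of bounded norm in $H^{\nu+1/2}$. So the assumption of Theorem \ref{thm:matern} holds too.

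\medskip\noindent\textit{The errors are large.} The explicit formulas for the two Mat\'ern correlations give $\psi(y)=a|y|^{k-1}+\psi_0(y)$, where $a\ne0$ and $\psi_0$ has a bounded continuous $k$-th derivative. Since $k-1$ is odd, $\sum_j(-1)^j\binom kj|u-j|^{k-1}=2(k-1)!\,N_k(u)$. Thus, uniformly in $u\in\R$,
\[
h(t,tu)=t^{-\nu}\sum_{j=0}^k(-1)^j\binom kj\psi(t(u-J-j))=a't^\nu N_k(u-J)+O(t^{\nu+1}),
\]
with $a'\ne0$. For $\mu_3=h$, it follows from \eqref{eq:limit} and \eqref{eq:J} that $|\mu_3^*-m_3|\ge ct^\nu$.

By \eqref{eq:varerr}, the errors in the variance for $\mu_3=g+h$ and for $\mu_3=g-h$ differ by
\[
4\Cov\{g(t,F_2),h(t,F_2)\}-4\Cov\{g(t,G_2),h(t,G_2)\}.
\]
We have $g(t,tu)=g(t,0)+t\psi(t-3)\psi'(-1)u+O(t^2u^2)$. By \eqref{eq:limit} and \eqref{eq:J2}, the difference has exact order $t^{\nu+1}$. One of the two errors is therefore at least $ct^{\nu+1}$ in absolute value. This settles the remaining cases.

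\section{Proof of Theorem \ref{thm:se}}\label{s:se}

\begin{lemma}\label{lem:unique}
Let $H$ be entire on $\mathbb{C}^2$, with $|H(u,v)|\le C\exp\{(|\Im u|^2+|\Im v|^2)/2\}$. If $a>0$ and $H(u,ae^{-u^2})=0$ for all $u$ in a real interval of positive length, then $H\equiv0$.
\end{lemma}

\begin{proof}
The identity extends to all complex $u$. Fix a real $v>0$. The function $H(\cdot,v)$ vanishes whenever $u^2=\log(a/v)+2\pi ij$ with $j\in\mathbb{Z}$. Its number $n(r)$ of zeros in $|u|\le r$ is therefore at least $(2/\pi+o(1))r^2$. If $H(\cdot,v)$ were not identically zero, Jensen's formula would give
\[
\Big(\frac1\pi+o(1)\Big)R^2\le\int_1^R\frac{n(r)}r\,dr\le\frac1{2\pi}\int_0^{2\pi}\frac{R^2\sin^2\vartheta}2\,d\vartheta+O(\log R)=\frac{R^2}4+O(\log R).
\]
This is impossible, since $\pi<4$. So $H(\cdot,v)\equiv0$ for all $v>0$, and hence $H\equiv0$.
\end{proof}

By the Fourier description of the native space, a polynomial times $e^{-au^2}$ belongs to the native space of $e^{-(u-u')^2/\theta}$ whenever $0<a<2/\theta$. Also, every $w\in\cH_3$ extends to an entire function on $\mathbb{C}^4$ with
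\[
|w(\z)|\le\|w\|_{\cH_3}K_3(\z,\bar\z)^{1/2}=\|w\|_{\cH_3}e^{|\Im\z|^2/2};
\]
see \cite{steinwart2006}.

Let $S=\{\x\in\Omega:x_2=e^{-x_1^2}\}$, $\x^\circ=(0,1,0)$ and $\mathbf{e}=(0,1,0)$. At all three levels, use the same increasing sequence of designs, containing $\x^\circ$ and with union dense in $S$. Let $f_1=0$ and $f_2(\x)=e^{-|\x|^2}=K_2((\x,0),\mathbf{0})$, so that $y_2^\circ=e^{-1}$. For an even $k\ge2$, let $f_3(\x)=g(\x,f_2(\x))$, where
\[
g(\x,y)=c_k(y-y_2^\circ)^k\exp\big\{-\big(|\x-\x^\circ|^2+(y-y_2^\circ)^2\big)/4\big\}
\]
and $c_k>0$ is chosen so that $\|g\|_{\cH_3}=1$. Then \eqref{eq:native} holds with $B=1$.

\medskip\noindent\textit{The lower levels remain uncertain.} The function $(x_2-e^{-x_1^2})e^{-|\x|^2/2}$ lies in $\cH_1$, vanishes on $S$, and has a nonzero derivative in the direction $\mathbf{e}$ at $\x^\circ$. So the sequence is flat. The designs increase, so the associated orthogonal projections converge, and hence the law of $(X,Y,Z)$ converges. The limit $D$ does not depend on $k$.

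\medskip\noindent\textit{The third level becomes known.} Suppose that $w\in\cH_3$ vanishes at all nodes of all the designs. By continuity,
\[
w\big(x_1,e^{-x_1^2},x_3,a(x_1)e^{-x_3^2}\big)=0\quad\text{for }x_1,x_3\in[-2,2],
\]
where $a(x_1)=\exp(-x_1^2-e^{-2x_1^2})$. Apply Lemma \ref{lem:unique} in the last two variables, for fixed $x_1$. Then apply it in the first two variables, for fixed real values of the last two. This gives $w\equiv0$. The kernel sections at the nodes therefore span a dense subspace of $\cH_3$. Hence $\mu_3\to g$ uniformly, and $\sigma_3$ decreases to $0$ pointwise. By Dini's theorem, the latter convergence is uniform on compact sets.

\medskip\noindent\textit{The comparison.} Let $\x=\x^\circ+t\mathbf{e}$ with $t\downarrow0$. For each $t$, choose a design of index at least $1/t$ such that $\sup|\mu_3-g|\le t^{k+1}$, and $\sigma_3(\x,y)\le t^{k+1}$ for $|y-y_2^\circ|\le1$. By \eqref{eq:dist}, $\rho\to0$. For $T\in\{F_2,G_2\}$, the bound $\sigma_3\le1$, Markov's inequality and \eqref{eq:limit} give
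\[
\|W_3(\x,T)-g(\x,T)\|_2\le2t^{k+1}+\mathbb{P}(|T-y_2^\circ|>1)^{1/2}=O(t^{k+1}).
\]
Moreover, $g(\x,y_2^\circ+tu)=c_kt^ku^k\exp\{-t^2(1+u^2)/4\}$. Using \eqref{eq:limit} again, we find that $s_3>0$ for small $t$ and
\[
\frac{\mu_3^*-m_3}{s_3}\to\frac{\E D^k-\E G^k}{\sd(G^k)},\qquad\frac{\sigma_3^*}{s_3}\to\frac{\sd(D^k)}{\sd(G^k)} .
\]
Since $G$ is normal, $\E G^k$ and $\sd(G^k)$ are at most $(Ck)^{k/2}$. By \eqref{eq:tails}, $\E D^k\ge(ck)^k$. For large $k$ we also have
\[
\sd(D^k)\ge\mathbb{P}(|D|\le1)^{1/2}(\E D^k-1),
\]
and $\mathbb{P}(|D|\le1)>0$ because $ZX$ has a positive density and is independent of $Y$. Both limits therefore tend to infinity as $k\to\infty$. Choose $k$ so that both exceed $A$, and keep only sufficiently small $t$. This proves the theorem.

\end{document}
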